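# Tight Worst-Case Bounds for Programs with Exact Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Amram and Hamilton showed how to compute tight polynomial bounds for imperative programs with addition, multiplication, non-deterministic choice and bounded loops. Their loops are *weak*: they may stop before reaching the bound. For *exact* loops, the ordinary for-loops of programming, growth-rate analysis is known to be undecidable if some inputs may be small. It has been conjectured to be decidable when all inputs are large.

We settle this conjecture. In general it is false, even for deterministic programs that have one input and can only copy and add. For programs that run in polynomial time it is true, even if they also branch on congruences. For such programs we decide which variables are polynomially bounded, and we compute tight, multivariate, simultaneous bounds on each residue class of the input. Moreover, for every $d$ it is decidable whether an arbitrary program runs in time $O(N^d)$, although polynomial running time is $\Sigma^0_1$-complete and the degree has no computable bound.

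The central idea is that a loop can expose further digits of its bound only by producing values of higher degree.

## 1. Introduction

How long does a program run, and how large do its values become? A tool that answers these questions for general programs must sometimes fail or overestimate. One line of research therefore looks for restricted languages in which the questions have complete algorithmic answers.

Ben-Amram, Jones and Kristiansen [BJK08] introduced a *core language* for which polynomial growth is decidable. Ben-Amram and Hamilton computed tight polynomial bounds for it [BH20], and later did so in polynomial space [BH21]. These results depend on the convention that a loop with bound $x$ performs *at most* $x$ iterations. That convention makes the worst case a monotone function of the input. It also means that, for a program with ordinary for-loops, the analysis is tight only for a relaxation of the program.

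With loops that perform *exactly* $x$ iterations, Ben-Amram and Kristiansen [BK12] proved that polynomial growth is undecidable. Their proof needs some inputs to stay constant while others grow. This led to the conjecture, recorded in [BH20, Section 9.4], that the problem is decidable for univariate bounds and for bounds that are asymptotic in all variables. Ben-Amram and Hamilton extended the conjecture there to the computation of tight bounds.

We show that both conjectures are false in general, and that both are true for programs of polynomial running time. The positive result is the harder one. It covers a language that contains the core language and has no monotonicity, and in which a program can have completely deterministic control flow.

### 1.1. The language

The syntax is as follows.

```
E ::= X | X + Y | X * Y
C ::= X := E | C ; C | choose C or C | loop X {C}
    | for X {C} | if X ≡ c (mod b) then C else C
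```

The first line of commands is the core language, with compound expressions unfolded. The second line adds exact loops and congruence tests, in which $b$ and $c$ are numerals.

Consider the following program, where `swap` exchanges two variables through a temporary.

```
W := X2; W' := X2;
for X1 { W := W + X2; swap(W, W') };
Y := X1; Z := X1 * X1;
for W { swap(Y, Z) }
```

The first loop leaves $x_2(1+\lfloor x_1/2\rfloor)$ in `W`, and the second tests its parity. The final value of `Y` is $x_1^2$ if $x_2$ is odd and $x_1\equiv 0,1\pmod 4$. Otherwise it is $x_1$.

Thus tight bounds must depend on residue classes. The modulus also cannot be read off the tests in the program, because each division exposes another digit. In the example, however, the division raised the degree of the value. We shall see that this is unavoidable.

### 1.2. The algorithm

The algorithm receives a degree $D$ and treats the program compositionally. Its main features are these.

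- A command is described by finitely many *rules*. A rule gives a polynomial bound together with residues of the input and output. Bounds of degree above $D$ are replaced by a symbol $\top$.
- Each rule says how precisely an input residue must be known in order to control an output residue. Precision is lost only through non-linear monomials, so it is lost a bounded number of times in any loop, however long the loop runs.
- A loop becomes a finite graph whose edges carry matrices. Every path in it is dominated by one of finitely many *patterns*.
- A pattern must then be stretched to exactly the required number of iterations. We do this by repeating a short factor whose length is bounded independently of the precision demanded of the outputs that do not accumulate. This independence prevents a circular definition of the modulus.

Section 2 states the results. Sections 3–5 present the algorithm and Section 6 proves it correct. Section 7 proves undecidability. Sections 8–10 discuss extensions, related work and conclusions.

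## 2. Preliminaries

### 2.1. Notation and semantics

A program has variables $\mathtt X_1,\dots,\mathtt X_n$, and a *state* is a vector $x$ of positive integers. We write $|x|=\max_j x_j$. Vectors are compared componentwise. The $i$th entry of a tuple $p$ is $p[i]$, except that for states we write $x_i$. Polynomials have non-negative coefficients.

We write $x\to y$ for a run from $x$ to $y$. A run of `for` $\mathtt X_\ell$ `{C}` from $x$ consists of exactly $x_\ell$ consecutive runs of `C`. For `loop`, it consists of at most $x_\ell$ runs. The other commands have their usual meaning, and `skip` abbreviates $\mathtt X_1$ `:=` $\mathtt X_1$. The *running time* of a run is one plus the number of assignments and loop iterations in it.

We use three facts throughout.

- Every partial run can be completed.
- No value in a run from $x$ is smaller than $\min x$.
- If a run from $x$ enters a loop with bound $B$, then some run from $x$ takes time at least $B$.

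### 2.2. Detailed statement of the results

**Theorem 2.1.** *There is an algorithm which, given a program and $D\ge2$, computes a modulus $m$ and assigns to each class $r\in(\mathbb Z/m)^n$ either the verdict "slow" or a finite set $\mathcal B_r$ of $n$-tuples. The entries of these tuples are polynomials of degree at most $D$, or $\top$. There are constants $c,N_0>0$ such that the following hold for every $x$ in the class $r$ with $N=\min x\ge N_0$.*

1. *(Slowness) If $r$ is slow, some run from $x$ enters a loop with bound at least $N^{D+1/2}$.*
2. *(Bounding) If $r$ is not slow, then for every run $x\to y$ there is $p\in\mathcal B_r$ with $y_i\le c\,p[i](x)$ whenever $p[i]\neq\top$.*
3. *(Tightness) If $r$ is not slow, then for every $p\in\mathcal B_r$ there is a run $x\to y$ with $y_i\ge p[i](x)/c$ whenever $p[i]\ne\top$, and $y_i\ge N^{D+1/2}$ whenever $p[i]=\top$.*

The conjectures concern two *regimes*. The *univariate* regime consists of the states $(N,\dots,N)$, and the *multivariate* regime consists of all states. In either regime, a quantity is $O(|x|^d)$ if it is at most a constant times $|x|^d$ in all runs from states of the regime with $\min x$ sufficiently large. It is *polynomially bounded* if this holds for some $d$. A program is *feasible* if all values arising in its runs are polynomially bounded. A residue class is *relevant* if it meets the regime.

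**Theorem 2.2.** *In either regime:*

1. *Given a program and $d$, it is decidable whether the running time is $O(|x|^d)$.*
2. *Given a program of polynomial running time, one can compute the set of variables whose final values are polynomially bounded. One can also compute a modulus and, for each relevant class, a finite set of tuples of polynomials that satisfies Bounding and Tightness simultaneously for these variables and the running time.*

**Theorem 2.3.** *Consider programs built only from copying, addition, sequencing and `for` loops nested at most two deep. In either regime:*

1. *Polynomial running time is $\Sigma^0_1$-complete, and feasibility is undecidable. No computable function of the program bounds the degree of a polynomial running time.*
2. *Polynomial boundedness of the final value of a given variable is $\Sigma^0_2$-complete.*
3. *It is undecidable whether a final value is $O(|x|)$, even if it is promised to be $O(|x|^2)$. There is also a program with a final value that is $\Theta(x_1\log x_1)$ for odd $x_1$.*

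The last item shows that, without the hypothesis on running time, tight polynomial bounds on residue classes need not even exist.

## 3. Analysis Algorithm: First Concepts

Fix the program and $D$. The command `loop X {C}` has the same outcomes as `for X {choose C or skip}`, and it enters the same loops with the same bounds. So in proving Theorem 2.1 we may assume that all loops are exact.

### 3.1. Shapes

Let $\mathcal U$ be the set of monomials in $x_1,\dots,x_n$ of degree between $1$ and $D$. A *transition* is an $n$-tuple $f$ whose entries are either $\top$ or non-zero combinations of $\mathcal U$ with coefficients in $\mathbb N$. Let $\operatorname{top}f=\{i: f[i]=\top\}$. An inequality such as $y\le f(x)$ refers only to the entries outside $\operatorname{top}f$. For a set $Z$ of indices, $\mathit{Id}_Z$ is the identity with the entries in $Z$ replaced by $\top$.

The composition $g\circ f$ is computed by substitution. Its $i$th entry is $\top$ if $g[i]=\top$, if $g[i]$ contains some $x_j$ with $j\in\operatorname{top}f$, or if the result has degree above $D$. Substitution never lowers a degree, so composition is associative.

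The operation $\operatorname{cap}$ replaces every coefficient greater than $2$ by $2$. We apply it to matrices too. It respects sums and products. A *shape* is a transition with coefficients in $\{1,2\}$ in which every non-linear monomial has coefficient $2$. Shapes form a finite monoid $\mathcal S$ under $q\bullet p=\operatorname{cap}(q\circ p)$. For an integer $K\ge2$, let $p^K$ be the shape $p$ with each coefficient $2$ replaced by $K$.

We shall write upper bounds as $y\le p^K(x)$ and lower bounds as $y/K\ge p(x/K)$. Both remain true when $K$ increases. A linear monomial with coefficient $1$ incurs no error in either bound, which is what allows the bounds to be iterated.

**Lemma 3.1.** *Let $f$ be a transition, and let $p$ be a shape containing no $x_j$ with $j\in\operatorname{top}f$. Suppose that $\min x\ge N\ge K^{2D}$, $y/K\ge f(x/K)$ and $z/K\ge p(y/K)$. Then $z/K\ge(p\circ f)(x/K)$, and $z_i\ge N^{D+1/2}$ for all $i\in\operatorname{top}(p\circ f)\setminus\operatorname{top}p$.*

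*Proof.* Substitute one inequality into the other. If the resulting polynomial has degree above $D$, then $z_i\ge K(N/K)^{D+1}\ge N^{D+1/2}$. ∎

A transition $f$ has a matrix $M_f$ indexed by $\mathcal U$. The entry $M_f[u,v]$ is the coefficient of $u$ in $v(f)$, and the column $v$ is zero if $v$ contains some $x_j$ with $j\in\operatorname{top}f$. Since substitution never lowers a degree, we have:

$$\text{if }(f_t\circ\dots\circ f_1)[i]\ne\top,\text{ its coefficient at }u\text{ is }(M_{f_1}\cdots M_{f_t})[u,x_i].\tag{1}$$

Note also that $\operatorname{cap}M_{p^K}=\operatorname{cap}M_p$ for every shape $p$.

### 3.2. Precision and summaries

Let $m_0$ be the product of the moduli in the program's tests. We say that two integers agree at *precision* $k$, written $u\equiv_k v$, if $m_0\cdot k!$ divides $u-v$. Thus precision $0$ decides every test. For vectors, $x\equiv_a r$ means $x_j\equiv_{a[j]}r[j]$ for all $j$. The vector $\langle k\rangle_Z$ has entry $0$ on $Z$ and $k$ elsewhere.

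A state $x$ is *$(N,Z)$-large* if $\min x\ge N$ and $x_j\ge N^{D+1/2}$ for all $j\in Z$.

A *rule* is a tuple $e=(Z,r,p,r')$, where $r,r'$ are integer vectors and $p$ is a shape containing no $x_j$ with $j\in Z$. The set $Z$ lists the inputs whose values we no longer track, except modulo $m_0$. An *alarm* is a pair $(Z,r)$.

Let $F:\mathbb N\to\mathbb N$ be computable and non-decreasing, with $F(k)\ge k$. Given a rule $e$ and a vector $a$ that vanishes on $\operatorname{top}p$, define the *demand* $\operatorname{dem}(e,a)$ as follows. Its entry is $0$ for $j\in Z$. For $j\notin Z$ its entry is the maximum of

- $F(0)$;
- $a[i]$, for every $i$ such that $x_j$ occurs in $p[i]$;
- $F(a[i])$, for every $i$ such that $x_j$ occurs in a non-linear monomial of $p[i]$.

**Definition 3.2.** A *summary of precision $A$* for a command, relative to $F$, is a finite set of rules and alarms for which there are constants $K,N_0$ satisfying the following for all $N\ge N_0$.

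- **(S1)** Take any $Z$ and any run $x\to y$ with $\min x\ge N_0$. Either $x\equiv_{\langle F(0)\rangle_Z}r$ for some alarm $(Z,r)$, or some rule $(Z,r,p,r')$ satisfies
$$x\equiv_{\langle F(A)\rangle_Z}r,\qquad y\equiv_{\langle A\rangle_{\operatorname{top}p}}r',\qquad y\le p^K(x).$$
- **(S2)** Let $e=(Z,r,p,r')$ be a rule and let $a\le\langle A\rangle_{\operatorname{top}p}$. If $x$ is $(N,Z)$-large and $x\equiv_{\operatorname{dem}(e,a)}r$, then there is a run $x\to y$ such that $y$ is $(N,\operatorname{top}p)$-large, $y\equiv_a r'$ and $y/K\ge p(x/K)$.
- **(S3)** If $(Z,r)$ is an alarm, $x$ is $(N,Z)$-large and $x\equiv_{\langle F(0)\rangle_Z}r$, then some run from $x$ enters a loop with bound at least $N^{D+1/2}$.
- **(S4)** If a rule has $p[i]=x_j$, then $r'[i]\equiv_A r[j]$.

We call $F$ *adequate* for the command if such a summary can be computed for every $A$.

The function $F$ must not depend on $A$. The constants $K,N_0$ may depend on $A$, and the algorithm never needs to know them.

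**Proposition 3.3.** *For every command one can construct an adequate function, together with a procedure that computes the summaries.*

We prove this by structural induction in Sections 4–6.

## 4. Reduction to Loops

### 4.1. Assignments

Take $F(k)=k$. Let $g$ be the polynomial map computed by the assignment. Let $p$ be the shape obtained from $g$ by giving the product, if there is one, the coefficient $2$. For every $Z$ and every $r$ with entries in $[0,m_0\cdot A!)$, take the rule $(Z,r,p\bullet\mathit{Id}_Z,g(r))$. There are no alarms. All conditions hold with $K=2$.

### 4.2. Choice and tests

If $F$ is adequate, so is any $F'\ge F$ of the permitted kind. To see this, replace the vector $r$ of each rule by all representatives modulo $m_0\cdot F'(A)!$ that agree with it at precision $\langle F(A)\rangle_Z$. Refine the alarms in the same way, from $F(0)$ to $F'(0)$. The conditions are preserved because every demand relative to $F$ is at most $\langle F(A)\rangle_Z$.

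We may therefore use one function for both branches. For `choose`, take the union of the two summaries. For `if`, keep from each branch the rules and alarms whose vector $r$ selects that branch.

### 4.3. Sequential composition

Let $F_1,F_2$ be adequate for $\mathtt C_1,\mathtt C_2$, and put $F=F_1\circ F_2$. Summarize $\mathtt C_2$ at precision $A$ and $\mathtt C_1$ at precision $F_2(A)$. Keep the alarms of $\mathtt C_1$, refined to precision $F(0)$. For each rule $e_1=(Z,r,p,r')$ of $\mathtt C_1$, with $Z'=\operatorname{top}p$, add:

- the rule $e=(Z,r,q\bullet p,s')$, for each rule $e_2=(Z',s,q,s')$ of $\mathtt C_2$ with $r'\equiv_{\langle F_2(A)\rangle_{Z'}}s$;
- the alarm $(Z,r)$, if $\mathtt C_2$ has an alarm $(Z',s)$ with $r'\equiv_{\langle F_2(0)\rangle_{Z'}}s$.

For (S1), apply (S1) to the two halves of the run. Since $q^K\circ p^K$ has cap $q\bullet p$, it is bounded by $(q\bullet p)^{K'}$ for some $K'$.

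For (S2), we claim that
$$\operatorname{dem}(e_1,\operatorname{dem}(e_2,a))\le\operatorname{dem}(e,a),$$
where each demand uses its own function. A term on the left is either at most $F_1(F_2(0))$, or arises from an $i$ with $a[i]>0$ and a $k$ such that $x_j$ occurs in $p[k]$ and $x_k$ occurs in $q[i]$. In the second case $x_j$ occurs in $(q\bullet p)[i]$. If neither occurrence is in a non-linear monomial, the term is $a[i]$. Otherwise the term is at most $F(a[i])$, and $x_j$ occurs in a non-linear monomial of $(q\bullet p)[i]$. This proves the claim. Now apply (S2) twice and use Lemma 3.1.

For (S3) at a new alarm, apply (S2) to $e_1$ with $a=\langle F_2(0)\rangle_{Z'}$, and then (S3) for $\mathtt C_2$. Finally, (S4) holds because $(q\bullet p)[i]=x_j$ forces $q[i]=x_k$ and $p[k]=x_j$ for some $k$.

## 5. Loop Analysis Algorithm

### 5.1. Patterns

Consider a finite directed graph in which each edge $e$ carries a matrix $M_e$ over $\mathbb N$, indexed by $\mathcal U$. For a path $w=e_1\cdots e_t$ put $M_w=M_{e_1}\cdots M_{e_t}$. The *type* of a non-empty path consists of its two endpoints and $\operatorname{cap}M_w$. With a zero adjoined for sequences of edges that are not paths, types form a finite semigroup.

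A *pattern* $\pi$ is a concatenation, with matching endpoints, of edges and of expressions $v^*$, where $v$ is a non-empty path of idempotent type. For $s\ge1$, the path $\pi(s)$ is obtained by replacing every $v^*$ by $v^s$. Its type does not depend on $s$, and we call it the type of $\pi$.

Given an idempotent capped matrix $E$, call an index $z$ *looping* if $E[z,z]\ge1$, and *heavy* if $E[z,z]=2$. We define exponents $\kappa_\pi(u,u')\in\{-\infty\}\cup\mathbb N\cup\{\infty\}$ as follows.

- For an edge, the exponent is $0$ where its matrix is positive, and $-\infty$ elsewhere.
- For a concatenation, take the max-plus product, with $-\infty+\infty=-\infty$.
- For $v^*$ with $E=\operatorname{cap}M_v$, the exponent is $-\infty$ if $E[u,u']=0$. It is $\infty$ if $E[u,z]E[z,u']>0$ for some heavy $z$. Otherwise it is one less than the largest number of distinct looping indices on a walk from $u$ to $u'$ in the support of $E$.

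Patterns and their exponents depend only on the capped matrices.

**Lemma 5.1.**

*(a) As a function of $s\ge1$, the entry $M_{\pi(s)}[u,u']$ is $0$, $\Theta(s^{\kappa})$ or $\Omega(2^s)$, according as $\kappa=\kappa_\pi(u,u')$ is $-\infty$, finite or $\infty$.*

*(b) From the graph and the capped matrices one can compute a finite set $\mathcal P$ of patterns with the following property. There is a constant $K'$, depending on the actual matrices, such that every path $w$ of length $t\ge1$ has a pattern $\pi\in\mathcal P$ of the same type with $|\pi(t)|\ge t$ and*
$$M_w[u,u']\le K't^{\kappa_\pi(u,u')}\quad\text{whenever the exponent is finite.}$$

The proof is in Section 6.1.

### 5.2. The algorithm

Consider the command $\mathtt L=$ `for` $\mathtt X_\ell$ `{C}`, and let $F$ be adequate for `C`. Write $F^g$ for the $g$-fold iterate of $F$. By Ramsey's theorem, choose $R$ such that every colouring of the pairs of an $R$-element set with $|\mathcal S|$ colours has a monochromatic triangle. Define
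$$H(k)=R\,|\mathcal S|\,\Bigl((n+1)(D+1)\bigl(m_0\cdot F^D(k)!+n\bigr)\Bigr)^n,\qquad F_*(k)=\max\bigl(F^D(k),H(k)\bigr).$$
We shall prove that $F_*$ is adequate for `L`.

Given $A$, put $\Pi=m_0\cdot F_*(A)!$ and compute a summary of `C` of precision $F^D(A)$. The *budget* of a shape $\sigma$ is the vector
$$b(\sigma)[i]=\begin{cases}F^{D+1-\deg\sigma[i]}(A)&\text{if }\sigma[i]\ne\top,\\0&\text{otherwise.}\end{cases}$$
Thus values of higher degree are tracked less precisely, and
$$\langle F(A)\rangle_{\operatorname{top}\sigma}\le b(\sigma)\le\langle F^D(A)\rangle_{\operatorname{top}\sigma}.$$

**Algorithm.** For each $Z$ and each $r$ with entries in $[0,\Pi)$, do the following.

1. If $\ell\in Z$, output the alarm $(Z,r)$ and go to the next pair.

2. Build a graph $G$ with vertices $(\sigma,\rho,c)$. Here $\sigma$ is a shape, $\rho$ is a vector of residues reduced to precision $b(\sigma)$, and $c\in\mathbb Z/\Pi$. The initial vertex is $(\mathit{Id}_Z,r,0)$. Each rule $(\operatorname{top}\sigma,s,p,s')$ of `C` with $s\equiv_{b(\sigma)}\rho$ gives an edge
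$$(\sigma,\rho,c)\longrightarrow(p\bullet\sigma,\ s',\ c+1)$$
carrying the matrix $M_p$. The vectors $r$ and $s'$ are reduced to the appropriate budget. Keep only the reachable vertices.

3. Call a vertex $(\sigma,\rho,c)$ *alarmed* if `C` has an alarm $(\operatorname{top}\sigma,s)$ with $s\equiv_{\langle F(0)\rangle_{\operatorname{top}\sigma}}\rho$. If there is such a vertex, output the alarm $(Z,r)$ and go to the next pair.

4. Compute the set $\mathcal P$ of Lemma 5.1 for $G$. Consider each $\pi\in\mathcal P$ that contains a star and leads from the initial vertex to a vertex $(\sigma,\rho,c)$ with $c\equiv r[\ell]\pmod\Pi$. Output the rule $(Z,r,P,\rho)$, where the monomials of $P[i]$ are
$$u\cdot x_\ell^{\,\kappa_\pi(u,x_i)}\qquad\text{for }u\text{ a monomial of }\sigma[i].$$
Linear monomials of $P[i]$ keep their coefficient from $\sigma[i]$, and the others get coefficient $2$. Put $P[i]=\top$ if $\sigma[i]=\top$, if one of the exponents is $\infty$, or if the degree exceeds $D$.

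By (S4) for `C`, an edge from $(\sigma,\rho,c)$ to $(\sigma',\rho',c')$ with shape $p$ satisfies
$$p[i]=x_j\ \Longrightarrow\ \sigma'[i]=\sigma[j]\ \text{ and }\ \rho'[i]=\rho[j].\tag{2}$$
If an output rule has $P[i]=x_j$, then $\sigma[i]=x_j$, so this entry is obtained by copying at every step of $\pi(1)$. Hence (2) gives (S4) for `L`. It remains to prove (S1)–(S3).

## 6. Correctness Proofs

### 6.1. Proof of Lemma 5.1

Put $q=|\mathcal U|$. A *route* through a product $M_1\cdots M_t$ is a sequence $u_0,\dots,u_t$ with all entries $M_h[u_{h-1},u_h]$ positive. Its *weight* is the product of these entries. An entry of the product is the total weight of the routes with the given ends.

Suppose all factors have the same idempotent cap $E$. The support of $E$ is then transitive. If $z$ lies on a cycle through some $z'\ne z$, the two routes $z,z,z$ and $z,z',z$ show that $z$ is heavy. So a route that avoids heavy indices never returns to an index it has left. It makes fewer than $q$ *moves* between different indices. Its other steps wait at looping indices and have weight $1$. Call the sequence of distinct indices on the route its *skeleton*. There are boundedly many skeletons.

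**(a)** It suffices to treat $v^*$, since the statement is preserved by products. The support of $M_v^s$ is that of $E$. A heavy index between $u$ and $u'$ gives weight at least $2^{s-2}$ for $s\ge2$. Otherwise, a skeleton with $g$ moves and $k\ge1$ looping indices has $\binom{s-g+k-1}{k-1}$ routes for $s\ge g$, all of one fixed weight. Skeletons without looping indices contribute only for $s<q$. This proves (a).

**(b)** We use Simon's factorization forest theorem [Sim90]: for a homomorphism into a finite semigroup $S$, every non-empty word has a factorization tree of height at most $9|S|$, in which the leaves are letters and each inner node has either two children or children that all have the same idempotent image.

By induction on the height, we find a suitable pattern whose size is bounded by a computable function of the height, of $q$ and of the number of edges. The constant $K'$ will depend only on the height and the matrices. We can then let $\mathcal P$ consist of all patterns up to the resulting size.

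For a leaf, take the edge itself. Now let $w=w_1\cdots w_k$, with lengths $t_i$ and patterns $\pi_i$ given by induction. If $k\le 2q$, take $\pi=\pi_1\cdots\pi_k$ and multiply the bounds.

Otherwise all the $w_i$ have the same idempotent type, with matrix $E$. A *window* is a pattern $\pi_i\cdots\pi_{i+g-1}$ with $1\le g\le q$. The number of distinct windows is computably bounded. Let $Y$ be the concatenation of all distinct windows, followed by $(\pi_1(1))^*$. Set
$$\pi=\pi_1\cdots\pi_q\ Y^q\ \pi_{k-q+1}\cdots\pi_k .$$
This pattern has the type of $w$. It contains a star, so $|\pi(t)|\ge t$.

Fix $u,u'$ with $\kappa_\pi(u,u')$ finite. No route from $u$ to $u'$ through $M_{w_1}\cdots M_{w_k}$ visits a heavy index, since the starred factor would then make the exponent infinite. Fix a skeleton, and let $z_1,\dots,z_j$ be its looping indices. We have $j\ge1$ because $k>q$.

Waiting at a looping index contributes an exponent of at least $0$ in any factor. So $\kappa_Y(z_g,z_{g+1})$ is at least the exponent of any window at $(z_g,z_{g+1})$. It is also at least $1$, because of the starred factor. Moreover,
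$$\kappa_\pi(u,u')\ \ge\ \kappa_{\pi_1\cdots\pi_q}(u,z_1)+\sum_{g<j}\kappa_Y(z_g,z_{g+1})+\kappa_{\pi_{k-q+1}\cdots\pi_k}(z_j,u').\tag{3}$$
All terms on the right are therefore finite.

A route with this skeleton consists of an initial passage to $z_1$, passages from each $z_g$ to $z_{g+1}$, a final passage from $z_j$, and waiting steps in between. Each passage consists of fewer than $q$ consecutive moves. The first and last passages have fixed positions. By induction, their weights are $O(t^\kappa)$, where $\kappa$ is the first or last term of (3), respectively.

A passage from $z_g$ to $z_{g+1}$ that starts in $w_i$ has weight $O\bigl((t_i+\dots+t_{i+q-1})^{\kappa}\bigr)$, where $\kappa=\kappa_Y(z_g,z_{g+1})$ and $t_i=0$ for $i>k$. Since $\kappa\ge1$, the sum over all starting positions is $O((qt)^\kappa)$. Multiplying these estimates and using (3) bounds the total weight for the skeleton by $O(t^{\kappa_\pi(u,u')})$. Summing over skeletons completes the proof. ∎

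### 6.2. Upper-bound correctness for loops

We prove (S1). Take $Z$ and a run $x\to y$ of `L` with $\min x$ large, and choose $r\equiv x\pmod\Pi$. If $(Z,r)$ is an alarm, we are done.

Otherwise, follow the run in $G$, maintaining that the current state agrees with $\rho$ at precision $b(\sigma)$. Apply (S1) for `C` to the next iteration, with the set $\operatorname{top}\sigma$. The alarm case cannot occur, since the vertex is not alarmed. So we obtain a rule that gives an outgoing edge and preserves the invariant.

This yields a path $w$ of length $t=x_\ell$, with shapes $p_1,\dots,p_t$. It ends at a vertex $(\sigma,\rho,c)$ with $c\equiv r[\ell]$ and $y\equiv_{b(\sigma)}\rho$. Also $y\le f(x)$, where $f=p_t^K\circ\dots\circ p_1^K$ has cap $\sigma$.

Apply Lemma 5.1(b) with the matrices $M_{p^K}$, which have the same caps as the $M_p$. It gives a pattern $\pi\in\mathcal P$ of the same type as $w$. For large $t$ this pattern contains a star, because $|\pi(t)|\ge t$. So it produces a rule $(Z,r,P,\rho)$.

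Suppose $P[i]\ne\top$. By (1), the coefficient of $u$ in $f[i]$ is $O(x_\ell^{\kappa_\pi(u,x_i)})$. It is exactly $1$ whenever the coefficient in $\sigma[i]$ is $1$. Hence $y\le P^{K'}(x)$ for a suitable constant $K'$. Finally $\langle A\rangle_{\operatorname{top}P}\le b(\sigma)$, so the output residues are correct. ∎

### 6.3. Lower-bound correctness for loops

Consider a path of $G$ from the initial vertex, labelled by rules $e_h=(Z_h,r_h,p_h,r'_h)$ for $1\le h\le t$. Let $(\sigma_h,\rho_h,c_h)$ be the vertex after $h$ steps, and write $f_{h,k}=p_k\circ\dots\circ p_{h+1}$. Given $a\le\langle F(A)\rangle_{\operatorname{top}\sigma_t}$, propagate demands backwards:
$$a_t=a,\qquad a_{h-1}=\operatorname{dem}(e_h,a_h).$$

**Lemma 6.1.** *The vector $a_h$ vanishes on $\operatorname{top}\sigma_h$. For $j\notin\operatorname{top}\sigma_h$ and $\delta=\deg\sigma_h[j]$, the number $a_h[j]$ has one of two forms:*

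- *(i) $F^g(0)$ with $g\le D+1-\delta$;*
- *(ii) $F^g(a[i])$ with $g\le D-\delta$, where $i\notin\operatorname{top}\sigma_t$ and $x_j$ occurs in $f_{h,t}[i]$, in a non-linear monomial if $g>0$.*

*In particular, $a_h\le b(\sigma_h)$.*

*Proof.* We use downward induction. For $h=t$, form (ii) holds with $g=0$.

By definition, $a_{h-1}$ vanishes on $Z_h=\operatorname{top}\sigma_{h-1}$. For any other $j$, consider the terms in the maximum defining $a_{h-1}[j]$. The term $F(0)$ has form (i), as do the terms that come from entries in $\operatorname{top}\sigma_h$.

If $k\notin\operatorname{top}\sigma_h$ and $x_j$ occurs in $p_h[k]$, then $\deg\sigma_{h-1}[j]\le\deg\sigma_h[k]$. The inequality is strict if $x_j$ occurs in a non-linear monomial, and only in that case is $F$ applied. So the term inherits the form of $a_h[k]$. ∎

We need sequences slightly more general than paths. A *chain* is a sequence of rules $e_1,\dots,e_t$ of `C`, together with shapes $\sigma_h$ and vectors $a_h\le b(\sigma_h)$, such that $\sigma_0=\mathit{Id}_Z$ and
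$$Z_h=\operatorname{top}\sigma_{h-1},\qquad \sigma_h=p_h\bullet\sigma_{h-1},\qquad a_{h-1}=\operatorname{dem}(e_h,a_h),\qquad r'_h\equiv_{a_h}r_{h+1}\ \ (h<t).$$
By Lemma 6.1, a path with its propagated demands is a chain.

**Lemma 6.2.** *There are constants $K,N_1$, independent of the chain, such that the following holds for $N\ge N_1$. If $x$ is $(N,Z)$-large and $x\equiv_{a_0}r_1$, then $t$ iterations of `C` can lead from $x$ to an $(N,\operatorname{top}\sigma_t)$-large state $y$ with $y\equiv_{a_t}r'_t$ and $y/K\ge f_{0,t}(x/K)$.*

*Proof.* Use induction along the chain, applying (S2) for `C` and Lemma 3.1 at each step. Neither increases $K$. ∎

**Proof of (S3).** If $\ell\in Z$, the loop `L` itself has a large enough bound. Otherwise, fix a path to an alarmed vertex and propagate the demand $\langle F(0)\rangle_{\operatorname{top}\sigma_t}$. By Lemma 6.1,
$$a_0\le\langle F^D(0)\rangle_Z\le\langle F_*(0)\rangle_Z .$$
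For large $N$, the loop has more iterations than the path has edges. Lemma 6.2 leads to a state at which (S3) for `C` applies in the next iteration. If the path is empty, it applies at once. ∎

**Proof of (S2).** Let $e=(Z,r,P,\rho)$ be the rule produced by a pattern $\pi$ ending at $(\sigma,\rho,c)$. Let $a\le\langle A\rangle_{\operatorname{top}P}$. Suppose $x$ is $(N,Z)$-large and $x\equiv_{\operatorname{dem}(e,a)}r$, where this demand is relative to $F_*$. All constants below are independent of $x$ and $N$.

Let $I$ be the set of $i\notin\operatorname{top}P$ such that $\kappa_\pi(u,x_i)=0$ for every monomial $u$ of $\sigma[i]$. These are the outputs that do not accumulate. Put
$$\alpha=\max\bigl(\{0\}\cup\{a[i]:i\notin I\}\bigr).$$
If $\alpha>0$, it is attained at some $i$ for which $x_\ell$ occurs in a non-linear monomial of $P[i]$. In either case, therefore, $x_\ell\equiv_{F_*(\alpha)}r[\ell]$.

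*Step 1: a path of nearly the right length.* Let $s=\lfloor x_\ell/|\pi(1)|\rfloor$, $w=\pi(s)$ and $t=|w|$. Then $s\le t\le x_\ell$ and $t\equiv c\equiv r[\ell]\pmod\Pi$. Since $\alpha\le A$, it follows that
$$F_*(\alpha)!\ \text{ divides }\ x_\ell-t.\tag{4}$$
Propagate the demand $a$ along $w$, using the notation above.

We claim that $a_0\le\operatorname{dem}(e,a)$. For $i\notin\operatorname{top}P$, each monomial of $\sigma[i]$ divides a monomial of $P[i]$. For $i\in\operatorname{top}P$ we have $a[i]=0$. The claim now follows from Lemma 6.1 and $F_*\ge F^D$. In particular, $x\equiv_{a_0}r_1$.

*Step 2: a quiet interval.* Call a pair $(h,j)$ *marked* if $x_j$ occurs in $f_{h,t}[i]$ for some $i\in I$. By Lemma 6.1, unmarked pairs satisfy
$$a_h[j]\le F^D(\alpha).\tag{5}$$
Call step $h$ *busy* if, for some marked $(h,j)$, the polynomial $p_h[j]$ is not a single variable with coefficient $1$.

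Consider the integer $\sum_{i\in I}f_{h,t}[i](2,\dots,2)$. It is non-increasing in $h$, and it strictly decreases at each busy step. At $h=0$ it is bounded independently of $s$, by (1), Lemma 5.1(a) and the definition of $I$. So the number of busy steps is bounded.

For large $N$ there are therefore $H(\alpha)$ consecutive steps that are not busy, starting from some position $h_0$. At such a step $h$, a marked pair $(h,j)$ has $p_h[j]=x_k$ with $(h-1,k)$ marked. By (2), throughout this interval every marked residue $\rho_h[j]$ equals one of the $n$ entries of $\rho_{h_0}$.

*Step 3: a repeatable factor.* The *signature* of a position $h$ consists of $\sigma_h$, $a_h$, and $\rho_h$ reduced to precision $a_h$.

By Lemma 6.1, each $a_h[j]$ takes at most $(n+1)(D+1)$ values. Given this value, the reduced residue takes at most $m_0\cdot F^D(\alpha)!+n$ values within the interval, by (5) and Step 2. So the interval contains at most $H(\alpha)/R$ signatures. This count does not depend on how large $a[i]$ is for $i\in I$.

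Consequently, $R$ positions in the interval share a signature. Colour each pair $h<h'$ of them by $\operatorname{cap}f_{h,h'}$. A monochromatic triangle gives positions $h<h'$ with the same signature such that $\operatorname{cap}f_{h,h'}$ is idempotent.

Let $v=e_{h+1}\cdots e_{h'}$. Its length is at most $H(\alpha)\le F_*(\alpha)$, so by (4) it divides $x_\ell-t$. Replace $v$ in $w$ by the power $v^g$ that makes the total length exactly $x_\ell$, repeating the shapes and demands along with it. The result is a chain, because $\sigma_h=\sigma_{h'}$, $a_h=a_{h'}$, and at precision $a_h$ we have
$$r'_{h'}\equiv\rho_{h'}\equiv\rho_h\equiv r_{h+1}.$$
Lemma 6.2 now gives a complete run $x\to y$ of `L`. The state $y$ is $(N,\operatorname{top}\sigma)$-large and satisfies $y\equiv_a\rho$ and $y/K\ge f'(x/K)$, where $f'$ is the composition along the new chain. Note that $\operatorname{cap}f'=\sigma$.

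*Step 4: the values.* By idempotence, $f_{h,h'}$ and its $g$-fold composition have the same monomials and the same $\top$ entries. The coefficients of $f_{h,h'}$ are bounded, since $|v|\le F_*(A)$. So its matrix is at most a constant times the matrix of the $g$-fold composition.

By (1), for $i\notin\operatorname{top}\sigma$, each coefficient of $f'[i]$ is at least a constant fraction of the corresponding coefficient of $f_{0,t}[i]$. Since $s=\Theta(x_\ell)$, Lemma 5.1(a) gives a constant $K_1$ with the following property. For a monomial $u$ of $\sigma[i]$ and $\kappa=\kappa_\pi(u,x_i)$, the coefficient of $u$ in $f'[i]$ is at least $x_\ell^{\kappa}/K_1$, where an infinite $\kappa$ may be read as $D+1$.

Put $K'=\max(K,2K_1)$, so that $y/K'\ge f'(x/K')$. Suppose $P[i]\ne\top$. If $\kappa=0$, the coefficient of $u$ in $f'[i]$ is at least its coefficient in $\sigma[i]$. If $\kappa>0$, it is at least $2(x_\ell/K')^\kappa$. Hence $y_i/K'\ge P[i](x/K')$.

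If instead $i\in\operatorname{top}P\setminus\operatorname{top}\sigma$, then some $u$ has $\deg u+\kappa>D$. So $y_i=\Omega(N^{D+1})$, which exceeds $N^{D+1/2}$ for large $N$. ∎

This completes the proof of Proposition 3.3.

### 6.4. Proofs of Theorems 2.1 and 2.2

**Proof of Theorem 2.1.** Compute an adequate $F$ and a summary of precision $0$, and put $m=m_0\cdot F(0)!$. A class is slow if it contains the vector $r$ of an alarm $(\emptyset,r)$. Otherwise, assign to it the shapes of the rules $(\emptyset,r,p,r')$ with $r$ in the class.

The three assertions are (S3), (S1), and (S2) with $a=0$. For the constants, use $p^K(x)\le Kp(x)$ and $Kp(x/K)\ge p(x)/K^{D-1}$. ∎

Every relevant class contains *balanced* states of the regime, with all entries in $[N,N+m]$, for infinitely many $N$. On these states, a slow verdict shows that the running time is not $O(|x|^D)$. Likewise, an entry $\top$ shows that the corresponding variable is not $O(|x|^D)$.

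Below we add auxiliary variables to a program, before translating its weak loops. They do not affect the original computation, so we may choose their initial values. To interpret a slow verdict or an entry $\top$, we choose values close to $N$. When neither occurs, we fix them to large constants, and Theorem 2.1 gives tight polynomial bounds in the original variables alone.

**Proof of Theorem 2.2(1).** As in [BH20], add variables `T` and `U`, and execute `T := T + U` at each original assignment and iteration. If both start at $u$, the final value of `T` is $u$ times the running time.

Apply Theorem 2.1 with $D=d+2$, and consider the relevant classes with `T` and `U` congruent to $0$. If one of them is slow or has $\top$ for `T`, the running time is not $O(|x|^d)$. Otherwise we obtain tight polynomial bounds on the running time. On balanced states, their degrees give the answer. ∎

**Proof of Theorem 2.2(2).** Suppose we know which variables are polynomially bounded. Apply Theorem 2.1 to the program with `T` and `U`, for $D=2,3,\dots$, until no relevant class is slow or has $\top$ for `T` or for one of those variables. This search terminates and gives the required bounds. So it remains to decide whether a given $\mathtt X_i$ is polynomially bounded.

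A run with $t$ assignments has a *flow graph* with nodes $(h,j)$, where $0\le h\le t$ and $1\le j\le n$. If assignment $h$ is $\mathtt X_k$ `:= E`, there is an edge $(h-1,j)\to(h,j)$ for each $j\ne k$. There is also an edge $(h-1,j)\to(h,k)$ for each occurrence of $\mathtt X_j$ in `E`. These last edges are doubled if `E` is a product.

Let $\Lambda$ be the number of paths from layer $0$ to $(t,i)$. Call a segment of a path *ambiguous* if it is not the only path between its endpoints. Let $\gamma$ be the largest number of edge-disjoint ambiguous segments on one of the $\Lambda$ paths. For $\min x\ge4$ we claim that
$$2^\gamma\le\Lambda\le y_i\le(\Lambda|x|)^{2^\gamma},\qquad\Lambda\le n\bigl((n+3)t+1\bigr)^{\gamma}.\tag{6}$$

The first inequality is clear. The second follows by induction on the graph, using $uv\ge2u+2v$ for $u,v\ge4$. The third also follows by induction, since no path passes through more than $\gamma$ products. For the last, traverse a path and cut it after each edge that makes the current segment ambiguous. There are at most $\gamma$ cuts. The starting node and the edges at the cuts determine the path, and the graph has at most $(n+3)t$ edges.

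We now make the program compute $\gamma$ non-deterministically. Two tokens start on a common, arbitrarily chosen variable. At each assignment, each token follows an outgoing edge of the flow graph, and the attempt fails if there is none. A bit records whether the tokens have taken different edges. Whenever they meet with the bit set, the program clears the bit and executes `G := G + U`. At the end it executes `G := U`, unless the attempt has succeeded with both tokens on $\mathtt X_i$. If `G` and `U` start at $u$, the largest final value of `G` for a given original run is $u(1+\gamma)$.

This bookkeeping needs only finitely many Boolean variables. Represent true and false by $o$ and $2o$, where $o$ is an odd auxiliary input, and read them by parity tests. We consider only classes in which this input is odd.

The new program runs in polynomial time, and `G` is polynomially bounded. So by increasing $D$ we obtain tight polynomial bounds on $1+\gamma$ for each relevant class. If they are all constant, then $\gamma$ is bounded, and (6) shows that $\mathtt X_i$ is polynomially bounded. Otherwise $\gamma=\Omega(N)$ for some runs from balanced states, and (6) shows that $\mathtt X_i$ grows at least exponentially. ∎

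## 7. Undecidability

We prove Theorem 2.3 by simulating a two-counter machine [Min67]. The program uses one input $N=x_1$, kept in the variable `N`, and initializes all other variables from it. So the two regimes give the same answers.

For odd $N$, we represent a truth value by parity, and a counter value $k$ by a number that is $2^k$ times an odd number. We use two macros, with scratch variables `S` and `W'`.

```
[B] Y := Z     is   S := Z; for B { swap(Y, S) }
W := half(V)   is   W := V; W' := V; for V { W := W + N; swap(W, W') }
```

The first performs `Y := Z` if `B` is odd, and leaves `Y` unchanged if `B` is even. The second sets `W` to $v+N\lfloor v/2\rfloor$, where $v$ is the value of `V`. For even $v$ this equals $(N+2)v/2$. Since $N+2$ is odd, the represented counter drops by exactly one.

Take a machine that starts in state $q_0$ with both counters zero, and designate some of its states. The program has variables `V1` and `V2` for the counters, flags `Qq` and `Q'q` for each state $q$, and an output `G`. It sets `V1`, `V2`, `G` and the flag `Qq` of $q_0$ to $N$, and the other flags to $2N$. Then it executes `for N {ROUND}`, where `ROUND` does the following.

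1. Set every `Q'q` to $2N$.

2. For each instruction "$q$: increment counter $c$ and go to $p$", execute
   ```
   W := Vc + Vc; [Qq] Vc := W; [Qq] Q'p := N
   ```

3. For each instruction "$q$: if counter $c$ is zero go to $p$, else decrement it and go to $r$", execute
   ```
   B0 := N + N; [Vc] B0 := Qq; B1 := B0 + Qq;
   W := half(Vc); [B1] Vc := W;
   [B0] Q'p := N; [B1] Q'r := N
   ```

4. For each designated state $q$, execute `UPDATE; [Qq] G := W`, with `UPDATE` as specified below.

5. Copy every `Q'q` to `Qq`.

Loops are nested two deep. In item 3, `B0` is odd exactly when `Qq` and `Vc` are both odd. The variable `B1` is odd exactly when `Qq` is odd and `Vc` is even.

For odd $N$, it follows by induction that each round simulates one step of the machine. After the round spent in a halting state, all flags are even, and the counters and `G` no longer change. For even $N$, all values are even, so no guarded assignment takes effect and `G` stays equal to $N$.

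Let $\mu(N)$ be the number of visits to designated states among the first $N$ configurations. We use two versions of `UPDATE`.

| `UPDATE` | final value of `G` for odd $N$ |
|---|---|
| `W := G; for N { W := W + G }` | $N(N+1)^{\mu(N)}$ |
| `W := G + N` | $N(1+\mu(N))$ |

**Proof of (1).** Use the first update, designate all states, and append `for G {skip}`.

If the machine does not halt, then `G` and the running time exceed $N^N$ for odd $N$. If it halts after $T$ steps, each counter variable is changed at most $T$ times, by a factor of at most $N+1$. All values are then $O(N^{T+3})$, and the running time is polynomial. It is at least $N^T$ for large odd $N$.

So halting is equivalent to polynomial running time, and also to feasibility. A computable bound on the degree would bound $T$ and decide halting. Membership of polynomial running time in $\Sigma^0_1$ follows from Theorem 2.2(1).

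**Proof of (2).** With the first update, `G` is polynomially bounded exactly when the machine visits designated states only finitely often. This property is $\Sigma^0_2$-hard: let the machine enumerate a given recursively enumerable set and visit a designated state at each new element.

For membership in $\Sigma^0_2$, guess the degree, the constant and the threshold. For each input, the bound can then be checked by execution.

**Proof of (3).** With the second update, the final value of `G` is always $O(N^2)$. Modify a given machine so that, instead of halting, it loops forever in a new designated state. Then `G` is $O(N)$ exactly when the original machine does not halt.

Finally, take a machine that sets a counter to $1$ and then doubles it forever, visiting a designated state once per doubling. The $k$th visit occurs after $\Theta(2^k)$ steps. So `G` is $\Theta(N\log N)$ for odd $N$. ∎

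## 8. Algorithm Extensions and Open Problems

### 8.1. Finite-state control

The encoding of Boolean variables in Section 6.4 works for any program. Theorems 2.1 and 2.2 therefore also cover programs with variables over finite domains that are initialized by the program and tested exactly.

### 8.2. Complexity

The modulus we construct grows like a tower of exponentials whose height depends on the nesting of loops. We do not know whether an elementary algorithm exists for deciding running time $O(|x|^d)$. For weak loops, deciding the degree of a polynomially bounded variable is PSPACE-complete [BH21].

### 8.3. Restricting the loop bounds

The programs of Section 7 feed the result of one exact loop into the bound of another, an unbounded number of times. It would be useful to know which syntactic restrictions on this feedback make polynomial running time itself decidable.

## 9. Related Work

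Exact loops go back to the LOOP language of Meyer and Ritchie [MR67]. The decidability results of [BJK08, B10, BP16, BH20, BH21] all use weak loops, and [B10] points to the loss of monotonicity as the difficulty with exact ones. The closest negative result is [BK12], discussed in the introduction. Storing counters as exponents of primes is due to Minsky [Min67], and computing by residue tests and division is the mechanism of Conway's generalized Collatz maps [Con72]. Section 7 obtains these operations from exact loops without any constants.

Our positive result borrows several ideas from [BH20]: simultaneous bounds, special treatment of linear monomials, patterns, and the use of Simon's theorem. Lemma 5.1 is a matrix form of that argument, with control states and unbounded entries added. Growth of products of non-negative integer matrices is studied in [WS91, JPB08], and [GLN26] gives a recent account. The ambiguous segments of Section 6.4 adapt the criterion for exponential ambiguity in [WS91]. Treating polynomial assignments as linear maps on monomials of bounded degree is standard; see [MS04]. The new ingredients are the summaries with variable-by-variable demands and the padding argument of Section 6.3.

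For general Turing machines, polynomial running time is $\Sigma^0_2$-complete [Háj79]. A closer analogue of our results is Gajser's theorem [Gaj13] that suitable explicit time bounds in $o(n\log n)$ can be verified for one-tape machines. There too, a resource bound forces finite-state behaviour, although membership in the corresponding asymptotic class is undecidable.

## 10. Conclusion and Further Work

Exact loops make growth-rate analysis undecidable even when all inputs are large. This depends on loop bounds growing faster than every polynomial. When the running time is polynomial, the worst case is again described by finitely many computable polynomials, chosen according to the residues of the input.

Besides the problems of Section 8, two directions seem natural: adding bounded recursion, and determining the leading coefficients of the bounds on each residue class.
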